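\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gdot}{G_{\bullet}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Approximation by modules of finite length\\ and finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a complete Cohen--Macaulay local domain of dimension $d\ge1$ and any
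characteristic. We prove that every module with a bounded number of generators
which is killed by $\m^n$ is a quotient of a module of finite length and finite
projective dimension, with kernel of length $O(n^{d-1}\log n)$. For singular $R$
this is optimal up to the logarithm. It is a case of an asymptotic
Auslander--Buchsbaum--Serre theorem, in which such approximations characterize
the regular primes of $R$. A companion theorem characterizes isolated
singularities. We deduce that every Hilbert--Kunz multiplicity over a complete
domain with perfect residue field is an infimum of normalized Dutta
multiplicities. We also show that, over an equicharacteristic isolated
singularity with perfect residue field, the Grothendieck group of modules of
finite length and finite projective dimension is generated by modules killed by
one fixed power of $\m$.
\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a complete Cohen--Macaulay local ring of dimension $d\ge 1$, and
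let $\cP$ be the category of $R$-modules of finite length and finite projective
dimension. By the theorem of Auslander, Buchsbaum and Serre, $\cP$ contains all
modules of finite length precisely when $R$ is regular. Over a singular ring,
members of $\cP$ other than those built from systems of parameters are hard to
find, and the ones which have been found have been influential. S.~Dutta,
M.~Hochster and J.~McLaughlin \cite{DHM} wrote down a module of length $15$ with
a negative intersection multiplicity. C.~Miller and A.~Singh \cite{MS} wrote
down one of length $55$, and used it to show that the equality
\begin{equation}\label{szpiro}
\ell(F^n(N))=p^{nd}\,\ell(N),
\end{equation}
conjectured by L.~Szpiro for $N\in\cP$ in characteristic $p$, can fail over a
Gorenstein ring. The module of \cite{DHM} also underlies the recent
counterexamples of L.~Ma \cite{Ma} and N.~KC \cite{KC} to the dimension
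inequality. P.~Roberts and V.~Srinivas \cite{RS}, and K.~Kurano \cite{Ku},
explained such examples by $K$-theory. Their results describe classes in the
Grothendieck group of $\cP$, and do not control the size or the structure of the
modules which represent them.

Our aim is to find out what the modules in $\cP$ can look like. The answer is
that, up to an error of lower order, they can look like anything. For a module
$M$ of finite length put
$$
\delta(M)=\min\{\ell(N)-\ell(M)\ :\ N\in\cP \text{ and } N \text{ maps onto } M\}.
$$
Thus $\delta(M)=0$ if and only if $M\in\cP$. A module with $b$ generators which
is killed by $\m^n$ may have length of the order of $bn^d$. We prove that if $R$
is a domain, then every such module satisfies
$$
\delta(M)\le C\,b\,n^{d-1}\log(2bn),
$$
where $C$ depends only on $R$. Moreover $N$ can be chosen to have the same class
as a direct sum of complete intersections, so that it satisfies \eqref{szpiro},
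and the kernel of $N\to M$ is killed by a nonzero element independent of $M$.
Szpiro's equality, though false in $\cP$, therefore holds on a family which is
dense in this sense among \emph{all} modules of finite length. The general
statement, Theorem~\ref{thmA}, says that $R_\p$ is regular if and only if the
finite length $R/\p$-modules can be approximated in this way. In
Theorem~\ref{thmB} we show that an equicharacteristic ring $R$ with infinite
perfect residue field has an isolated singularity if and only if
$$
\frac{\delta(R/I)}{\ell(R/I)}\longrightarrow 0
\qquad\text{as }\ \ell(R/I)\to\infty,
$$
with no restriction on the shape of the $\m$-primary ideal $I$.

We give two applications. Theorem~\ref{thmHK} expresses an arbitrary
Hilbert--Kunz multiplicity as an infimum of normalized Dutta multiplicities,
which are local Chern numbers. Theorem~\ref{thmK} concerns the Grothendieck group
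of $\cP$, studied by M.~Levine \cite{Le} and discussed at the end of \cite{MS}.
The examples of \cite{DHM,MS} were sought among modules killed by $\m^3$. We
show that over an isolated singularity the whole group, and not merely its
quotient by numerical equivalence, is generated by modules killed by a fixed
power of $\m$.

The closest earlier results known to us are of three kinds. M.~Hrbek and
G.~Le~Gros \cite{HL} study when modules of finite flat dimension are direct
limits of finitely generated modules of finite projective dimension.
C.~Huneke, L.~Ma, P.~H.~Quy and I.~Smirnov \cite{HMQS} compare Hilbert--Kunz
multiplicity with colength for ideals of large colength in an isolated
singularity, which may be seen as a numerical counterpart of
Theorem~\ref{thmB}. Finally, OpenAI's proof of Serre's positivity conjecture,
see \cite{Is}, uses sequences of complexes modulo negligible ones, in a category
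to which direct summands have been adjoined. That every module is a direct
summand of a member of $\cP$ up to the action of a Noether different is
classical, see \cite[Chapter 6]{Yo}. The problem solved here is to remove the
complementary summand while keeping an actual module of finite projective
dimension. Our method for doing so is a quantitative version of the $K$-theoretic
arguments of A.~Heller \cite{He} and R.~Thomason \cite{Th}.

\section{Background}

Unless otherwise stated, $(R,\m,K)$ is a complete Cohen--Macaulay local ring of
dimension $d\ge1$. We write $\ell(-)$ for length, $e(-)$ for Hilbert--Samuel
multiplicity and $\beta_i(-)$ for Betti numbers. The category $\cP=\cP(R)$ is
closed under extensions and under kernels of surjections. We write $[N]$ for the
class of $N$ in its Grothendieck group $K_0(\cP)$.

We say that $N\in\cP$ has \emph{complete intersection type} if $[N]$ is a sum of
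classes $[R/(x_1,\dots,x_d)]$, each defined by a system of parameters. In
characteristic $p$ the Frobenius functor $F=F_R$ is exact on $\cP$ by
\cite[Theorem I.1.7]{PS}. Since \eqref{szpiro} holds for $R/(x_1,\dots,x_d)$, it
holds for every module of complete intersection type.

Fix $c\in R$. A module $U$ is a \emph{$c$-retract} of $W$ if there are maps
$\iota\colon U\to W$ and $\pi\colon W\to U$ with $\pi\iota=c$. We write
$U\sim_t W$ if there are maps in both directions such that both composites are
multiplication by $c^t$. This relation is compatible with direct sums, with the
same $t$, and $U\sim_s V\sim_t W$ implies $U\sim_{s+t}W$.

\begin{lemma}\label{split}
If $\iota\colon U\to W$ and $\pi\colon W\to U$ satisfy $\pi\iota=c$, then
$$
W\sim_1U\oplus\ker\pi \qquad\text{and}\qquad W\sim_1U\oplus\coker\iota .
$$
\end{lemma}

\begin{proof}
Note that $\pi(c-\iota\pi)=0$ and $(c-\iota\pi)\iota=0$. For the first relation
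use the maps $w\mapsto(\pi w,(c-\iota\pi)w)$ and $(u,w)\mapsto\iota u+w$. For the
second use $w\mapsto(\pi w,\overline w)$ and
$(u,\overline w)\mapsto\iota u+(c-\iota\pi)w$.
\end{proof}

Our supply of retracts comes from the following standard observation.

\begin{lemma}\label{induced}
Let $A\subseteq R$ be a regular local subring with residue field $K$, over which
$R$ is free of finite rank $\rho$. Let $S$ be a quotient ring of $R$. Suppose that
$\varepsilon=\sum a_j\otimes b_j\in R\otimes_AS$ satisfies
\begin{equation}\label{eps}
(a\otimes1)\varepsilon=(1\otimes a)\varepsilon\qquad\text{for all }a\in R,
\end{equation}
and let $c\in R$ map to $\sum a_jb_j\in S$. Then $X\mapsto R\otimes_AX$ is an
exact functor from finite length $S$-modules to $\cP$ which multiplies lengths by
$\rho$, and $X$ is a $c$-retract of $R\otimes_AX$, naturally in $X$.
\end{lemma}

\begin{proof}
A finite $A$-free resolution of $X$ induces a finite $R$-free resolution of
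$R\otimes_AX$. Put $\pi(a\otimes x)=ax$ and $\iota(x)=\sum a_j\otimes b_jx$. The
map $\iota$ is $R$-linear by \eqref{eps}, and $\pi\iota=c$.
\end{proof}

We also use prime avoidance for cosets \cite[Exercise 16.8]{Mat}: if $(x)+J$ lies
in none of finitely many primes, then some element of $x+J$ lies in none of them.

\section{Overview of the construction}

We state the two main theorems, prove the converse implications, and describe the
work which remains for Sections~\ref{secglue}--\ref{seciso}.

\begin{theorem}\label{thmA}
Let $\fb$ be a radical ideal such that $S=R/\fb$ is equidimensional of dimension
$r\ge1$. Assume that $R$ contains a field, or that the residue characteristic $p$
is a nonzerodivisor on $R$ and on $S$. The following are equivalent.
\begin{enumerate}
\item[$1)$] The ring $R_\p$ is regular for every minimal prime $\p$ of $\fb$.
\item[$2)$] There are a constant $C$ and an $S$-regular element $\gamma\in R$
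with the following property. If $M$ is an $S$-module generated by $b$ elements
and $\m^nM=0$, where $b,n\ge1$, then there is an exact sequence of $R$-modules
$$
0\to T\to N\to M\to0
$$
with $N\in\cP(R)$ of complete intersection type, $\gamma T=0$, and
$\ell(T)\le Cb\,n^{r-1}\log(2bn)$.
\item[$3)$] For every minimal prime $\p$ of $\fb$ one has
$\delta(R/(\p+\m^n))=o(n^r)$.
\end{enumerate}
\end{theorem}

The statement for domains given in the introduction is the case $\fb=0$.

\begin{theorem}\label{thmB}
Assume that $R$ contains a field and that $K$ is infinite and perfect. Put
$\eta=(2d+2)^{-d}$. The following are equivalent.
\begin{enumerate}
\item[$1)$] The ring $R_\p$ is regular for every prime $\p\ne\m$.
\item[$2)$] For every $b$ there is a constant $C$ such that
$\delta(M)\le C\,\ell(M)^{1-\eta}$ for all modules $M$ of finite length generated
by $b$ elements.
\item[$3)$] For $\m$-primary ideals $I$, the ratio $\delta(R/I)/\ell(R/I)$ tends
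to $0$ as $\ell(R/I)\to\infty$.
\end{enumerate}
\end{theorem}

In both theorems $2)\Rightarrow3)$ is clear, and $3)\Rightarrow1)$ follows from
the next lemma.

\begin{lemma}
Let $\p$ be a prime with $\dim R/\p=r\ge1$ and put $M_n=R/(\p+\m^n)$. If
$\delta(M_n)=o(n^r)$, then $R_\p$ is regular.
\end{lemma}

\begin{proof}
If $0\to T\to N\to M\to0$ is exact with $N\in\cP$, then
$\Tor^R_{d+2}(M,U)\cong\Tor^R_{d+1}(T,U)$ for every $U$. For finitely generated
$U$ this gives
\begin{equation}\label{lower}
\ell\bigl(\Tor^R_{d+2}(M,U)\bigr)\le\beta_{d+1}(U)\,\delta(M).
\end{equation}
Let $\Gdot$ be the reduction modulo $\p$ of a minimal $R$-free resolution of
$R/\p$, and let $C_j$ be the cokernel of $G_{j+1}\to G_j$. Then
$$
\ell\bigl(\Tor_j^R(M_n,R/\p)\bigr)
=\ell(C_j\otimes M_n)+\ell(C_{j-1}\otimes M_n)-\ell(G_{j-1}\otimes M_n).
$$
After division by $\ell(M_n)$, the right side converges to
$\rank C_j+\rank C_{j-1}-\rank G_{j-1}$, with ranks taken over $R/\p$. This
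number is the dimension of $\Tor_j^{R_\p}(k(\p),k(\p))$. By \eqref{lower} it is
zero for $j=d+2$, so $R_\p$ is regular.
\end{proof}

Inequality \eqref{lower} also shows that the exponent in Theorem~\ref{thmA} is
optimal when $\fb=0$ and $R$ is singular. Let $J$ be a parameter ideal and
$M=R/\m J^n$. Since $R/J^n\in\cP$, and $J^n/\m J^n$ is a vector space of dimension
$\binom{n+d-1}{d-1}$, taking $U=K$ gives
$$
\delta(R/\m J^n)\ \ge\ \frac{\beta_{d+2}(K)}{\beta_{d+1}(K)}\binom{n+d-1}{d-1}.
$$

It remains to prove $1)\Rightarrow2)$ in each theorem. We filter $M$ so that each
factor is easy to approximate. The difficulty lies in reassembling these
approximations, because an extension class lifts only after multiplication by a
power of $c$, and these powers accumulate if the factors are attached one at a
time. In Section~\ref{secglue} we attach them all at once, losing only $c^4$. The
price is an error term for each vertex of a binary tree which organizes the
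filtration, and the depth of that tree is the source of the logarithm. Suitable
trees are constructed in Sections~\ref{secreg} and~\ref{seciso}.

\section{A module of finite projective dimension}\label{secglue}

A \emph{dissection} of a finite length module $M$ is a finite rooted tree with a
finite length module $X_v$ at each vertex $v$, subject to the following
conditions. The root carries $M$ and is not a leaf. Each vertex $v$ which is not
a leaf has two children $v',v''$, and is equipped with an exact sequence
$$
0\to X_{v'}\to X_v\to X_{v''}\to0 .
$$
Zero modules are allowed. A vertex is \emph{intermediate} if it is neither the
root nor a leaf. The modules at the leaves are the factors of a filtration of
$M$. Conversely, repeated halving turns a filtration with $s\ge2$ factors into a
dissection of depth $\lceil\log_2s\rceil$.

By a \emph{sum of curves} we mean a finite direct sum $Y$ of modules
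$R/(g_1,\dots,g_{d-1})$, each defined by part of a system of parameters. If
$c\in\m$ is $Y$-regular, then $Y/c^tY$ is a direct sum of quotients of $R$ by
parameter ideals.

\begin{proposition}\label{glue}
Let $c\in\m$, and let a dissection of $M$ be given. For each vertex $v$ other
than the root, suppose that $X_v$ is a $c$-retract of a module $P_v\in\cP$, by
maps $\iota_v$ and $\pi_v$. Let $Q$ be the direct sum of the $P_v$ over the
intermediate vertices. Let $Y$ be a sum of curves which maps onto $M\oplus Q$ and
on which $c$ is regular. Then there is a surjection $N\to M$ with $N\in\cP$ and
\begin{equation}\label{class}
[N]=[Y/c^4Y]+\sum_{v\ \mathrm{leaf}}[P_v].
\end{equation}
It has the following additional properties.
\begin{enumerate}
\item[$a)$] If $\iota_v\pi_v=c$ for every leaf $v$, then $c^4$ kills the kernel
of $N\to M$.
\item[$b)$] If an ideal $\fa$ kills $Y$ and all the $P_v$, then $\fa^2N=0$.
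\end{enumerate}
\end{proposition}

\begin{proof}
For each vertex $v$ with children $v',v''$, put
$C_{v'}=\coker\iota_{v'}$ and $C_{v''}=\ker\pi_{v''}$. By Lemma~\ref{split},
\begin{equation}\label{PXC}
P_u\sim_1X_u\oplus C_u\qquad\text{for every vertex $u$ other than the root.}
\end{equation}

We first treat a single exact sequence. Let $v$ be a vertex which is not a leaf,
and write $\overline x$ for the image of $x\in X_v$ in $X_{v''}$. Pull back along
$\pi_{v''}$ and push out along $\iota_{v'}$, that is, put
$$
Z=\{(x,y)\in X_v\oplus P_{v''}:\overline x=\pi_{v''}y\},\qquad
E_v=(P_{v'}\oplus Z)/\{(\iota_{v'}x,-x):x\in X_{v'}\}.
$$
There is an exact sequence $0\to P_{v'}\to E_v\to P_{v''}\to0$, so $E_v\in\cP$.
The map $x\mapsto(cx,\iota_{v''}\overline x)$ and the first projection make $X_v$
a $c$-retract of $Z$, and the kernel of that projection is $C_{v''}$. The natural
map $Z\to E_v$ and the map $(y,z)\mapsto\pi_{v'}y+cz$ make $Z$ a $c$-retract of
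$E_v$, and the cokernel of $Z\to E_v$ is $C_{v'}$. Two applications of
Lemma~\ref{split} give
$$
E_v\sim_2X_v\oplus C_{v'}\oplus C_{v''}.
$$

Let $E$ be the direct sum of all the $E_v$, and let $D$ be the direct sum of the
$C_v$ over the leaves. Every vertex other than the root is a child exactly once.
Hence, using \eqref{PXC},
$$
E\ \sim_2\ M\oplus\bigoplus_{v\ \mathrm{intermediate}}(X_v\oplus C_v)\oplus D
\ \sim_1\ M\oplus Q\oplus D,
$$
and
\begin{equation}\label{classE}
[E]=[Q]+\sum_{v\ \mathrm{leaf}}[P_v].
\end{equation}
Let $f\colon E\to M\oplus Q$ be $c$ times the composite of
$E\to M\oplus Q\oplus D$ with the projection. Let $g\colon M\oplus Q\to E$ be the
restriction of the map in the other direction. Then $fg=c^4$. Under the
hypothesis of $a)$ we have $cD=0$, and then $gf=c^4$ as well.

We now enlarge $E$ so that $f$ becomes surjective. Let $q\colon Y\to M\oplus Q$
be the given surjection, and put
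$$
E^+=(E\oplus Y)/\{(gq(y),-c^4y):y\in Y\}.
$$
As $c$ is $Y$-regular, there is an exact sequence
$0\to E\to E^+\to Y/c^4Y\to0$, so $E^+\in\cP$. Since $fg=c^4$, the formula
$f^+(x,y)=f(x)+q(y)$ defines a surjection $f^+\colon E^+\to M\oplus Q$. Let $N$
be the inverse image of $M\oplus0$. Then $N$ maps onto $M$, and
$$
0\to N\to E^+\to Q\to0
$$
is exact. Thus $N\in\cP$, and \eqref{class} follows from \eqref{classE}.

The kernel of $N\to M$ is $\ker f^+$. If $gf=c^4$, then in $E^+$ we have
$$
c^4(x,y)=(c^4x+gq(y),0)=(gf^+(x,y),0),
$$
which proves $a)$. For $b)$, note that $\fa^2$ kills each $E_v$, and that $E^+$
is a quotient of $E\oplus Y$.
\end{proof}

Taking lengths in \eqref{class}, we obtain
\begin{equation}\label{excess}
\ell(N)-\ell(M)=4\,\ell(Y/cY)
+\sum_{v\ \mathrm{leaf}}\bigl(\ell(P_v)-\ell(X_v)\bigr).
\end{equation}
The lengths of the modules $P_v$ at intermediate vertices have cancelled.

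\section{Construction at regular primes}\label{secreg}

In this section we assume condition $1)$ of Theorem~\ref{thmA} and prove
condition $2)$.

\begin{lemma}\label{cut}
There is a regular sequence $z_1,\dots,z_{d-r}$ in $\fb$ which generates
$\p R_\p$ for each minimal prime $\p$ of $\fb$. In mixed characteristic it may be
chosen so that $p$ is regular on $R/(z)$.
\end{lemma}

\begin{proof}
Put $h=d-r$. Each $R_\p$ is regular of dimension $h$. By the Chinese remainder
theorem in the semilocalization at these primes, some $h$ elements of $\fb$
generate every $\p R_\p$. This persists if elements of $\fb^2$ are added to them.
A prime of height less than $h$ does not contain $\fb^2$. In mixed characteristic,
neither does a prime of height at most $h$ containing $p$. So we may adjust $z_j$
successively to avoid the minimal primes of $(z_1,\dots,z_{j-1})$, or of
$(p,z_1,\dots,z_{j-1})$ in mixed characteristic.
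\end{proof}

A member of $\cP(R/(z))$ of complete intersection type is a member of $\cP(R)$ of
complete intersection type. We may therefore replace $R$ by $R/(z)$. From now on
$r=d$, and $R_\p$ is a field for each minimal prime $\p$ of $\fb$.

We choose a complete regular subring $A\subseteq R$, with residue field $K$, such
that $R$ is finite over $A$ and $S$ is generically \'etale over $A$. If $R$ has
characteristic zero, any subring given by Cohen's structure theorem will do. In
characteristic $p$, the Cohen--Gabber theorem \cite[Th\'eor\`eme 7.1]{GO} says
that the reduced equidimensional ring $S$ is finite and generically \'etale over
a subring $K[[t_1,\dots,t_d]]$. We lift this subring to $R$. The coefficient
field lifts because $K$ is formally smooth over $\mathbb F_p$. The $t_i$ lift
successively to a system of parameters of $R$, by prime avoidance for cosets:
a minimal prime of $(t_1,\dots,t_{i-1})R$ has dimension $d-i+1$, and so cannot
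contain both $\fb$ and a lift of $t_i$.

Since $R$ is Cohen--Macaulay, it is free over $A$, say of rank $\rho$. Let $L$ be
the fraction field of $A$. Then $S\otimes_AL$ is \'etale over $L$ and is a direct
factor of $R\otimes_AL$. Clearing denominators in the corresponding idempotent and
in the separability idempotent of $S\otimes_AL$, we find a nonzero element
$c$ in the maximal ideal of $A$ such that
\begin{itemize}
\item $R_c\to S_c$ is the projection onto a direct factor, and
\item some $\varepsilon\in R\otimes_AS$ satisfies \eqref{eps} and multiplies out
to $c$.
\end{itemize}

Next choose part of a regular system of parameters $y=y_1,\dots,y_{d-1}$ of $A$
with $c\notin(y)A$. To do so when $d\ge2$, take regular parameters $t_1,t_2$.
The elements $t_1-t_2^j$ generate distinct primes of height one, so one of them
does not divide $c$. Call it $y_1$, and continue in $A/(y_1)$. Then $y,c$ is a
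system of parameters of $R$. Put $B=R/(y)$.

\begin{lemma}\label{dimone}
There is an integer $t\ge1$ with the following property. Every ideal $I$ of $B$
which has finite colength and contains $\fb B$ contains a nonzerodivisor $f$ with
$c^tI\subseteq fB$.
\end{lemma}

\begin{proof}
The ring $V=A/(y)$ is a complete discrete valuation ring with fraction field
$V_c$. The image of $\varepsilon/c$ is a separability idempotent for
$(B/\fb B)_c$ over $V_c$. Hence
$$
B_c=L_1\times\dots\times L_s\times B',\qquad(\fb B)_c=0\times\dots\times0\times B',
$$
where the $L_j$ are finite separable extensions of $V_c$. Let $O_j$ be the
integral closure of $V$ in $L_j$, which is a discrete valuation ring finite over
$V$. Let $O'$ be the image of $B$ in $B'$, and put
$O=O_1\times\dots\times O_s\times O'$. Then $B\subseteq O\subseteq B_c$, and $O$
is finite over $B$. Choose $a\ge1$ with $c^aO\subseteq B$ and
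$c^a(0,\dots,0,1)\in\fb B$.

Given $I$, let $g_j$ generate the nonzero ideal $IO_j$ and put
$g=(g_1,\dots,g_s,1)$. Then $c^ag\in IO$ and $I\subseteq gO$. The element
$f=c^{2a}g$ lies in $c^aIO\subseteq I$ and is a unit in $B_c$. Finally
$c^{3a}I\subseteq fc^aO\subseteq fB$, so $t=3a$ will do.
\end{proof}

\begin{proof}[Proof of $1)\Rightarrow2)$ in Theorem~\ref{thmA}]
Say that a finite length $S$-module has \emph{type} $(a_0;a_1,\dots,a_{d-1})$,
where each $a_i$ is a power of $2$, if it is generated by $a_0$ elements and is
killed by $y_1^{a_1},\dots,y_{d-1}^{a_{d-1}}$. The \emph{weight} of this type is
$a_0a_1\cdots a_{d-1}$. The module $M$ has a type of weight $w=2^k$, where
$2\le w\le2^db\,n^{d-1}$.

Suppose that $X$ has a type of weight greater than $1$. If $a_0>1$, let $X'$ be
generated by half of the given generators. Otherwise choose $i\ge1$ with $a_i>1$
and let $X'=y_i^{a_i/2}X$. In either case both $X'$ and $X/X'$ have a type of half
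the weight. Iterating, we obtain a dissection of $M$ of depth $k$, in which the
weights at each depth add up to $w$. Its $w$ leaves carry cyclic modules $B/I$ with
$I\supseteq\fb B$.

We apply Proposition~\ref{glue} to the element $c^t$. At a leaf with $X_v=B/I$,
take $P_v=B/fB$, with $f$ as in Lemma~\ref{dimone}. This module is zero or is the
quotient of $R$ by a parameter ideal. Let $\pi_v$ be the natural surjection and
let $\iota_v$ be multiplication by $c^t$. Both composites are $c^t$. Since $I$ has
finite colength in the one-dimensional Cohen--Macaulay ring $B$,
$$
\ell(P_v)-\ell(X_v)=\ell(I/fB)\le\ell(I/c^tI)=\ell(B/c^tB).
$$
At an intermediate vertex take $P_v=R\otimes_AX_v$. By Lemma~\ref{induced}, $X_v$
is a $c$-retract of $P_v$, and hence a $c^t$-retract.

If $X_v$ has type $(a_0;a_1,\dots,a_{d-1})$, then it is generated over $A$ by
$\rho a_0$ elements. So $R\otimes_AX_v$, and with it $X_v$, is a quotient of
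$$
Y_v=\bigl(R/(y_1^{a_1},\dots,y_{d-1}^{a_{d-1}})\bigr)^{\rho a_0}.
$$
The element $c$ is $Y_v$-regular, and $\ell(Y_v/c^tY_v)$ equals
$\rho\,\ell(B/c^tB)$ times the weight. Let $Y$ be the direct sum of the $Y_v$ over
the vertices which are not leaves. Then $\ell(Y/c^tY)=k\rho w\,\ell(B/c^tB)$.

The module $N$ given by Proposition~\ref{glue} has complete intersection type by
\eqref{class}. The kernel $T$ of $N\to M$ is killed by $\gamma=c^{4t}$, which is
$S$-regular. By \eqref{excess},
$$
\ell(T)\le(4k\rho+1)\,w\,\ell(B/c^tB)\le Cb\,n^{d-1}\log(2bn).\qedhere
$$
\end{proof}

\section{Construction over isolated singularities}\label{seciso}

In this section $R$ contains a field, $K$ is perfect, and $R_\p$ is regular for
all $\p\ne\m$. Fix a coefficient field $K\subseteq R$. We begin with a known
fact about Noether differents, compare \cite[Chapter 6]{Yo}.

\begin{lemma}\label{different}
There are power series subrings $A_1,\dots,A_s$ over $K$, over each of which $R$ is
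finite and free, and an integer $k\ge1$, with the following property. Put
$$
P(X)=\bigoplus_{i=1}^sR\otimes_{A_i}X .
$$
For every $c\in\m^k$, each module $X$ of finite length is a $c$-retract of $P(X)$,
naturally in $X$.
\end{lemma}

\begin{proof}
Let $\p\ne\m$, and let $\Omega$ be the module of continuous differentials of $R$
over $K$. By the Jacobian criterion \cite[Theorem 30.10]{Mat}, the vector space
$\Omega\otimes k(\p)$ has dimension $d$. Take a system of parameters
$x_1,\dots,x_d$ and put $J=\m(x_1,\dots,x_d)$. Since $J\not\subseteq\p$, the
formula $u\,da=d(ua)-a\,du$ shows that the elements $du$ with $u\in J$ span
$\Omega\otimes k(\p)$. We can therefore choose $t_i\in x_i+J$ successively so that
$dt_1,\dots,dt_d$ is a basis. By Nakayama's lemma the $t_i$ generate
$(x_1,\dots,x_d)$. Thus $R$ is finite and free over $A=K[[t_1,\dots,t_d]]$, and
$(\Omega_{R/A})_\p=0$.

Let $\mu\colon R\otimes_AR\to R$ be the multiplication map. By Nakayama's lemma
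again, $\ker\mu$ vanishes at the prime $\mu^{-1}(\p)$. Hence the Noether different
$\mu(\ann\ker\mu)$ is not contained in $\p$. As $\p$ was arbitrary, the sum of
finitely many such differents contains some $\m^k$. Elements of $\ann\ker\mu$
satisfy \eqref{eps}, so we may write $c\in\m^k$ as $\sum\mu(\varepsilon_i)$ and add
the maps of Lemma~\ref{induced}.
\end{proof}

The functor $P$ is exact, takes values in $\cP$, and multiplies lengths by
$\rho=\sum\rank_{A_i}R$. The map $\pi\colon P(X)\to X$ is surjective.

Theorem~\ref{thmA} says nothing about modules which are long and thin. For these
we use a second construction.

\begin{lemma}\label{band}
Let $c\in\m^k$ and $a\ge1$, and let $W$ be a module of finite length with
$(0:_Wc^{a+1})\subseteq c^{a+1}W$. Then $W/c^aW$ is a $c$-retract of a module
$H\in\cP$ with
$$
\ell(H)\le\ell(W/c^aW)+\rho\,\ell(W/cW).
$$
\end{lemma}

\begin{proof}
Write $P=P(W)$. Let $\kappa$ be the endomorphism of $P$ obtained by applying the
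functor $P(-)$ to multiplication by $c$ on $W$, and let $\theta=\iota\pi$.
Naturality gives $\kappa\iota=c\iota$ and $\pi\kappa=c\pi$. Hence
$\kappa\theta=\theta\kappa=\theta^2$. Put
$$
\varphi=\kappa^{a-1}\theta+(\kappa-\theta),\qquad
\psi=\theta+\kappa^{a-1}(\kappa-\theta),\qquad H=\coker\varphi .
$$
The relations $\theta(\kappa-\theta)=0$ and
$\theta^2+(\kappa-\theta)^2=\kappa^2$ give
$\varphi\psi=\psi\varphi=\kappa^{a+1}$. By the hypothesis on $W$ and the exactness
of $P(-)$,
$$
\ker\varphi\subseteq\ker\kappa^{a+1}\subseteq\kappa^{a+1}P\subseteq\varphi P.
$$
Put $\overline P=P/\kappa^{a+1}P=P(W/c^{a+1}W)$, a member of $\cP$. The inclusions
above give maps of complexes concentrated in degrees $1$ and $0$,
$$
\bigl(P/\ker\varphi\xrightarrow{\ \varphi\ }P\bigr)\longrightarrow
\bigl(\overline P\xrightarrow{\ \varphi\ }\overline P\bigr)\longrightarrow
\bigl(0\to H\bigr),
$$
whose composite is a quasi-isomorphism. In the derived category, $H$ is thus a
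direct summand of a perfect complex. Hence $H\in\cP$.

We have $\pi\varphi=c^a\pi$ and $\varphi\iota=c^a\iota$. So $\iota$ and $\pi$
induce maps $W/c^aW\to H\to W/c^aW$ with composite $c$. On $U=\ker\pi$ the map
$\varphi$ agrees with $\kappa$, so that $U/\kappa U\to H\to W/c^aW\to0$ is exact.
Finally
$$
\ell(U/\kappa U)=\ell(U\cap\ker\kappa)\le\ell\bigl(P(0:_Wc)\bigr)
=\rho\,\ell(W/cW).\qedhere
$$
\end{proof}

\begin{lemma}\label{thin}
Let $c\in\m^k$, and let $Z$ be a module of finite length with $\ell(Z/cZ)\le D$,
where $D\ge1$. Then $Z$ has a filtration by some of the submodules $c^jZ$, with at
most $4D$ factors, such that each factor $X$ is a $c$-retract of a module
$H\in\cP$ with $\ell(H)\le\ell(X)+6\rho D$.
\end{lemma}

\begin{proof}
The lengths $\ell(c^jZ/c^{j+1}Z)$ do not increase with $j$, so they take at most
$D$ nonzero values. Let $\alpha\le j<\alpha+L$ be the interval on which one such
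value is taken, and put $W=c^\alpha Z/c^{\alpha+L}Z$. Multiplication by $c$ is
bijective between consecutive nonzero layers $c^jW/c^{j+1}W$. Consequently
$$
(0:_Wc^u)=c^{L-u}W\quad(u\le L),\qquad
c^jW/c^{j+a}W\cong W/c^aW\quad(j+a\le L).
$$
If $L\le6$, use $W$ as a single factor and take $H=P(W)$, which has length at most
$6\rho D$. If $L\ge7$, divide the interval into four parts, each of some length $a$
with $1\le a\le\lceil L/4\rceil$. Then $2(a+1)\le L$, so Lemma~\ref{band} applies
to each of the four factors.
\end{proof}

From here to the end of the section, $K$ is also infinite. Fix $b$, and put
$\sigma=d/(d+1)$. Implied constants depend only on $b$, on $R$, and on the choices
made once and for all in $R$.

\begin{lemma}\label{cover}
Let $X$ be a module of finite length generated by $b$ elements. There is a sum of
curves $Y_X$ with $e(Y_X)=O(\ell(X)^\sigma)$ which maps onto $P(X')$ for every
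subquotient $X'$ of $X$ generated by $b$ elements.
\end{lemma}

\begin{proof}
We may assume $X\ne0$ and treat each $A=A_i$ separately. Let $\mathfrak n$ be the
maximal ideal of $A$ and $\fa=\ann_AX$. As $A/\fa$ embeds in $X^b$, Lech's
inequality \cite{Lech} gives $e(\fa)\le d!\,\ell(A/\fa)\le d!\,b\,\ell(X)$.
Because $K$ is infinite, there is a joint reduction $g_1,\dots,g_{d-1},t$ of
$\fa,\dots,\fa,\mathfrak n$. By Rees's theorem its colength is the mixed
multiplicity $e(\fa^{[d-1]},\mathfrak n^{[1]})$, and by the inequality of Teissier
and Rees--Sharp this is at most $e(\fa)^{(d-1)/d}e(\mathfrak n)^{1/d}$; see
\cite[Chapter 17]{HS}. Therefore
$$
e\bigl(R/(g_1,\dots,g_{d-1})\bigr)\le\ell\bigl(R/(g_1,\dots,g_{d-1},t)\bigr)
\le\rho\,e(\fa)^{(d-1)/d}=O(\ell(X)^\sigma).
$$
The $A$-module $X'$ is generated by $\rho b$ elements and is killed by the $g_j$.
So $R\otimes_AX'$ is a quotient of $(R/(g_1,\dots,g_{d-1}))^{\rho b}$.
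\end{proof}

\begin{proof}[Proof of $1)\Rightarrow2)$ in Theorem~\ref{thmB}]
Fix a system of parameters $x_1,\dots,x_d$ in $\m^k$. Put $\lambda=\ell(M)$ and
$$
D_i=\lambda^{(2d+2)^{-i}}\qquad(0\le i\le d),
$$
so that $D_0=\lambda$, $D_d=\lambda^\eta$ and $D_{i-1}^{1-\sigma}=D_i^2$. Since
$\delta(M)\le\rho\lambda$, we may assume that $\lambda$ is so large that
$D_d\ge b\,\ell(R/(x_1,\dots,x_d))$.

We first dissect $M$ into thin pieces, in $d$ stages. The inputs of stage $i$ are
modules of length at least $D_{i-1}$, generated by $b$ elements and killed by
$x_1,\dots,x_{i-1}$. The only input of stage $1$ is $M$. Given an input $X$ of
stage $i$, let $J\ge0$ be least with $\ell(x_i^JX/x_i^{J+1}X)\le D_i$. Dissect $X$
by repeatedly halving the filtration
$$
X\supseteq x_iX\supseteq\dots\supseteq x_i^JX\supseteq0;
$$
if $J=0$ there is nothing to do. The factors $x_i^jX/x_i^{j+1}X$ with $j<J$ become
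inputs of stage $i+1$. We call the last factor $Z=x_i^JX$ a \emph{tail} of stage
$i$. It satisfies $\ell(Z/x_iZ)\le D_i$. At stage $d$ we always have $J=0$, by our
assumption on $\lambda$.

We obtain a tree $\mathcal T$ of depth $O(\log\lambda)$ whose leaves are the
tails, and all of whose modules are generated by $b$ elements. The inputs of stage
$i$ are distinct factors of a filtration of $M$, so there are at most
$\lambda/D_{i-1}$ tails of stage $i$. Their lengths add up to at most $\lambda$. By
concavity,
\begin{equation}\label{tails}
\sum_{Z\text{ of stage }i}\ell(Z)^\sigma
\le(\lambda/D_{i-1})^{1-\sigma}\lambda^\sigma=\lambda/D_i^2 .
\end{equation}

For each module $X$ of $\mathcal T$ choose $Y_X$ as in Lemma~\ref{cover}. Only
now do we choose $c$. We take it to be a general element of the $K$-span of a
finite generating set of $\m^k$ which includes $x_1,\dots,x_d$. By semicontinuity of
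the rank of a $K$-linear map, $\ell(Z/cZ)\le\ell(Z/x_iZ)\le D_i$ for every tail
$Z$ of stage $i$. Also $c$ generates a reduction of $\m^k$ on each of the finitely
many curves which occur in the $Y_X$. Hence $c$ is $Y_X$-regular and
$\ell(Y_X/cY_X)=k\,e(Y_X)$.

Extend $\mathcal T$ to a dissection of $M$ by subdividing each tail according to
Lemma~\ref{thin}. (Should the tree still consist of its root alone, attach the
children $0$ and $M$.) At the leaves let $P_v$ be the modules given by that lemma,
and at intermediate vertices let $P_v=P(X_v)$. The leaves contribute to
\eqref{excess} at most
\begin{equation}\label{leaves}
\sum_{i=1}^d\frac{\lambda}{D_{i-1}}\cdot4D_i\cdot6\rho D_i=O(\lambda/D_d),
\end{equation}
because $D_{i-1}\ge D_i^4$.

Let $Y$ consist of one copy of $Y_{X_v}$ for each vertex $v$ of $\mathcal T$,
together with one copy of $Y_Z$ for each new non-leaf vertex below a tail $Z$. There
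are at most $4D_i$ such vertices if $Z$ has stage $i$, and they carry subquotients of
$Z$ generated by $b$ elements. Thus $Y$ is as required in Proposition~\ref{glue}.
For $v$ in $\mathcal T$, the number $\ell(X_v)^\sigma$ is at most the sum of
$\ell(Z)^\sigma$ over the tails at or below $v$. Each tail lies below
$O(\log\lambda)$ vertices. Hence \eqref{tails} gives
$$
\ell(Y/cY)=k\,e(Y)
=O\Bigl(\sum_{i=1}^d(\log\lambda+D_i)\,\frac{\lambda}{D_i^2}\Bigr)
=O(\lambda/D_d).
$$
Together with \eqref{excess} and \eqref{leaves}, this shows that
$\delta(M)=O(\lambda^{1-\eta})$.
\end{proof}

\section{Further consequences of the construction}

Let $S$ be a complete local ring of characteristic $p$ and dimension $d\ge1$, with
perfect residue field. For a module $M$ of finite length, and a bounded complex
$\Gdot$ of finite free modules with finite length homology, the limits
$$
\ehk(M)=\lim_{n\to\infty}\frac{\ell(F^n(M))}{p^{nd}},\qquad
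\chi_\infty(\Gdot)=\lim_{n\to\infty}\frac{\chi(F^n(\Gdot))}{p^{nd}}
$$
exist \cite{Du,Se}. The first is the Hilbert--Kunz multiplicity. The second is the
Dutta multiplicity, and equals the top local Chern character of $\Gdot$ evaluated
on the fundamental class \cite[\S12.7]{Ro}. Call $\Gdot$ \emph{short} if it is
concentrated in degrees $0,\dots,d$. Roberts proved that the higher homology of a
short complex does not contribute to the limit \cite[\S7.3]{Ro}, that is,
\begin{equation}\label{roberts}
\chi_\infty(\Gdot)=\ehk(H_0(\Gdot)).
\end{equation}

When the residue field is infinite, the Hilbert--Samuel multiplicity of an ideal is
the least multiplicity of a parameter ideal inside it. The next theorem says that
short complexes play the corresponding role for Hilbert--Kunz multiplicity. The ring
need not be Cohen--Macaulay. If it is, the short complexes are resolutions of
members of $\cP(S)$.

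\begin{theorem}\label{thmHK}
Let $S$ be as above, and assume that it is reduced and equidimensional. For every
$S$-module $M$ of finite length,
$$
\ehk(M)=\inf\frac{\chi_\infty(\Gdot)}{p^{nd}},
$$
where the infimum is over all $n\ge0$ and all short complexes $\Gdot$ such that
$H_0(\Gdot)$ maps onto $F^n_S(M)$.
\end{theorem}

\begin{proof}
For any such $\Gdot$, equation \eqref{roberts} gives
$\chi_\infty(\Gdot)\ge\ehk(F_S^n(M))=p^{nd}\ehk(M)$.

For the other inequality, write $S$ as a quotient of a power series ring and apply
Lemma~\ref{cut}. This presents $S$ as $R/\fb$, where $R$ is a complete intersection
of dimension $d$ satisfying condition $1)$ of Theorem~\ref{thmA}. The module
$F^n_S(M)$ has a bounded number of generators and is killed by $\m^{ap^n}$, for a
constant $a$. So it is a quotient of some $N\in\cP(R)$ of complete intersection
type, with
$$
\ell(N)\le\ell(F^n_S(M))+O(np^{n(d-1)}).
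$$
Tensor the minimal $R$-free resolution of $N$ with $S$. The result is a short complex
$\Gdot$, and $H_0(\Gdot)=N\otimes_RS$ maps onto $F_S^n(M)$. For every $j$, the
module $F^j_S(N\otimes_RS)$ is a quotient of $F^j_R(N)$, which has length
$p^{jd}\ell(N)$. Hence $\chi_\infty(\Gdot)\le\ell(N)$ by \eqref{roberts}. Now
divide by $p^{nd}$ and let $n\to\infty$.
\end{proof}

We return to the Cohen--Macaulay ring $R$ and its group $K_0(\cP)$. Modulo
numerical equivalence this group has finite rank \cite{Ku}, but the group itself need
not be finitely generated. It is nevertheless bounded in the following sense.

\begin{theorem}\label{thmK}
Assume that $R$ contains a field, that $K$ is perfect, and that $R_\p$ is regular for
all $\p\ne\m$. There is an integer $t$ such that $K_0(\cP)$ is generated by the
classes of the modules $N\in\cP$ with $\m^tN=0$.
\end{theorem}

\begin{proof}
We prove the following for $0\le j\le d$, by induction on $j$: there is an ideal
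$\fa_j$ of height $j$ such that $K_0(\cP)$ is generated by the members of $\cP$
killed by $\fa_j$, together with finitely many other members of $\cP$. The case $j=d$
gives the theorem. For $j=0$ take $\fa_0=0$.

Let $j<d$, and use the notation of Lemma~\ref{different}. Since $R$ is finite and
free over each $A_i$, the ideal $\fa'=\prod_i(\fa_j\cap A_i)R$ has height $j$. It
kills $P(X)$ whenever $\fa_jX=0$. Choose a system of parameters
$$
h_1,\dots,h_j,\ c,\ g_1,\dots,g_{d-j-1}
$$
with the $h_i$ in $\fa'$ and with $c\in\m^k$. Put $\fa=(h_1,\dots,h_j)$ and
$\fa_{j+1}=\fa^2+(c^4)$.

Let $M\in\cP$ be killed by $\fa_j$. Take a dissection of $M$ whose leaves carry $K$
or $0$. Put $P_v=0$ at the leaves, which is permitted because $cK=0$, and put
$P_v=P(X_v)$ at the intermediate vertices. The ideal $\fa$ kills $M$ and all the
$P_v$. For $n$ large we may therefore take $Y$ to be a free module over
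$R/(\fa+(g_1^n,\dots,g_{d-j-1}^n))$. Proposition~\ref{glue} gives an exact sequence
$$
0\to T\to N\to M\to0
$$
with $N\in\cP$, $c^4T=0$ and $\fa^2N=0$. Thus $T$ lies in $\cP$ and is killed by
$\fa_{j+1}$. Moreover $[N]=[Y/c^4Y]$ is a multiple of the class of
$R/(\fa+(c,g_1,\dots,g_{d-j-1}))$, a module which does not depend on $M$. The
equation $[M]=[N]-[T]$ completes the induction.
\end{proof}

\begin{remark}
Three questions are left open. We do not know whether the logarithm in
Theorem~\ref{thmA} can be removed. The exponent $\eta$ of Theorem~\ref{thmB} is
presumably far from the truth; the example $R/\m J^n$ shows only that it cannot
exceed $1/d$ when $R$ is singular. Finally, the module $N$ which approximates a
cyclic module $R/I$ need not be cyclic, and we do not know whether $I$ can always
be approximated by an \emph{ideal} of finite projective dimension.
\end{remark}

\end{document}
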